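# Richardson varieties, Rouquier complexes and $q,t$-Catalan numbers: two short proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Galashin and Lam identified the compactly supported equivariant cohomology of an open Richardson variety with the zeroth Hochschild cohomology of a Rouquier complex. We prove this in all Lie types, with both gradings and the module structure, using only $\mathbb P^1$-bundles and basic mixed Hodge theory. We also prove directly its principal consequence, the $q,t$-Catalan formula for the top positroid variety. That proof uses neither the first theorem nor knot homology.

## 1. Statements and earlier work

Let $G$ be a complex semisimple group of adjoint type, with opposite Borel subgroups $B,B_-$, torus $T=B\cap B_-$ and Weyl group $W$. For $v\le w$ put
$$R^\circ_{v,w}=(BwB\cap B_-vB)/B .$$
Let $R=\mathbb C[\mathfrak h]=H_T^*(\mathrm{pt})$, where $\mathfrak h=\operatorname{Lie}T$ and $\mathfrak h^*$ has degree $2$. The shift $\{-1\}$ lowers degrees by $2$.

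For a simple reflection $s$ with root $\alpha_s$, put $B_s=R\otimes_{R^s}R$ and
$$F_s=(B_s\to\underline R),\qquad F_s^{-1}=(\underline R\to B_s\{-1\}).$$
The underlined terms are in cohomological degree $0$. The maps are multiplication and $1\mapsto\alpha_s\otimes1+1\otimes\alpha_s$. For reduced words $w=s_1\cdots s_m$ and $v=t_1\cdots t_l$, put
$$F_{v,w}=F_{s_1}\otimes_R\cdots\otimes_R F_{s_m}\otimes_R F_{t_l}^{-1}\otimes_R\cdots\otimes_R F_{t_1}^{-1}.$$
For a bimodule $M$, let $HH^0(M)=\{u\in M: ru=ur\text{ for all }r\in R\}$. For a complex of graded modules, $H^{k,(p)}$ is the degree $2p$ part of $H^k$. For a variety, $H^{k,(p,p)}$ is the $(p,p)$ part of the Deligne splitting of $H^k$.

The main theorem of [GL] is the following.

**Theorem A** ([GL, Theorem 1.17]). *For all $v\le w$ there is an isomorphism of $R$-modules $H^*(HH^0(F_{v,w}))\cong H^*_{T,c}(R^\circ_{v,w})$ that restricts to*
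$$H^{k,(p)}(HH^0(F_{v,w}))\cong H_{T,c}^{\ell(w)-\ell(v)+2p+k,\,(p,p)}(R^\circ_{v,w})\qquad(k,p\in\mathbb Z).$$

Now let $a,b\ge1$ be coprime and $n=a+b$. Let $\Pi^\circ_{a,n}\subset\mathrm{Gr}(a,n)$ be the locus where all cyclically consecutive Plücker coordinates are nonzero.

A *Dyck path* goes from $(0,0)$ to $(b,a)$ by north and east steps, weakly above the diagonal. Its *area* is the number of full unit squares between it and the diagonal. Its *dinv* is the number of pairs (an east step, a later north step) met by a common line parallel to the diagonal. Put $C_{a,b}(q,t)=\sum q^{\mathrm{area}}t^{\mathrm{dinv}}$.

**Theorem B** ([GL, Theorem 1.1]). *The cohomology of $\Pi^\circ_{a,n}$ is of Tate type, and*
$$\sum_{k,p}q^{p-k/2}\,t^{(ab-k)/2}\dim H^{k,(p,p)}(\Pi^\circ_{a,n})=(q^{1/2}+t^{1/2})^{n-1}C_{a,b}(q,t).$$

### Earlier proofs

Galashin and Lam prove Theorem A with mixed equivariant $\ell$-adic sheaves, the equivalence between pure complexes and Soergel bimodules, and realization functors. Trinh [Tr] uses related machinery to treat all Hochschild degrees for positive braids.

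The simplest earlier argument I know is that of Casals, Gorsky, Gorsky and Simental [CGGS, Theorem 4.22]; see also the sketch in [GKS, §4.2]. It is written for braid varieties in type A. It compactifies them by brick manifolds with normal crossing boundary and applies the weight spectral sequence. The cohomology of the strata is described through the theory of indecomposable Soergel bimodules.

In [GL], Theorem B is deduced from Theorem A and Mellit's computation of torus knot homology [Me]. I know no earlier proof that avoids knot homology. For example, the recent paper [YW] still relies on [GL] for the vanishing of the odd cohomology of $\Pi^\circ_{a,n}/T$.

### What is new

The statements are those of [GL]. The contribution is the two proofs.

For Theorem A we keep the inclusion–exclusion spectral sequence of [CGGS, GKS], but apply it, with compact supports, to the preimage of an opposite Schubert cell in a Bott–Samelson variety. The resulting cohomology groups are subquotients of Bott–Samelson bimodules cut out by explicit operators (Lemma 2). Each negative crossing is then removed by solving one linear equation (Lemma 3). The argument is uniform in type. It needs no perverse sheaves, no structure theory of Soergel bimodules, no braid relations for Rouquier complexes, and no normal crossing compactification.

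For Theorem B we describe $\Pi^\circ_{a,n}$ by two orthogonal band matrices and delete one column at a time. A Gysin sequence at each step gives the sum over Dyck paths.

Several ingredients have precedents.

- Lemma 1 is an induction in the style of Deodhar [Deo].
- The filtration in Lemma 2 is Soergel's support filtration [So]. Lemma 3 is in the spirit of Libedinsky–Williamson [LW].
- The band matrices are a form of the Gale duality of difference equations [MOST].
- The numerical recursion in §4 is that of Hogancamp–Mellit [HM], in the form given in [GMV]. A geometric version was suggested in [GL, §1.12.7].
- Identity (9) is due to Gorsky–Mazin [GM].

No result of these papers is assumed.

## 2. Standard facts

Cohomology has complex coefficients. The twist $(-j)$ raises Hodge types by $(j,j)$, and *Tate type* means that only types $(p,p)$ occur. We use the Bruhat decomposition and the following facts; see [De, PS].

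**(H1)** The groups $H^*(Y)$ and $H_c^*(Y)$ of a variety carry mixed Hodge structures. These are compatible with pullbacks (proper ones for $H_c^*$), products, and the long exact sequence in $H_c^*$ of an open subset and its complement. The Deligne splitting of the weight filtration is functorial and compatible with products.

**(H2)** For closed subvarieties $D_1,\dots,D_m\subset Y$, put $D_I=\bigcap_{i\in I}D_i$ and $D_\emptyset=Y$. There is a Mayer–Vietoris spectral sequence of mixed Hodge structures
$$E_1^{j,k}=\bigoplus_{|I|=j}H_c^k(D_I)\ \Longrightarrow\ H_c^{j+k}\Big(Y\setminus\bigcup_iD_i\Big).$$
Its differential $d_1$ is the alternating sum of restrictions, and it is linear over $H^*(Y)$.

**(H3)** For an $\mathbb A^d$-bundle $Y'\to Y$ we have $H^*(Y')=H^*(Y)$ and $H_c^k(Y')=H_c^{k-2d}(Y)(-d)$. For a $\mathbb P^1$-bundle with a class $c\in H^2(Y')$ that is nonzero on the fibres, Leray–Hirsch gives $H_c^*(Y')=H_c^*(Y)\oplus H_c^*(Y)c$.

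**(H4)** A smooth closed subvariety $Z$ of codimension $d$ in a smooth variety $Y$ has a Gysin sequence of mixed Hodge structures
$$\cdots\to H^{k-2d}(Z)(-d)\to H^k(Y)\to H^k(Y\setminus Z)\to\cdots .$$
It is natural under morphisms from smooth varieties that are transverse to $Z$.

By definition, $H^k_{T,c}(Y)=H_c^k\big((\mathbb C^N\setminus0)^{\dim T}\times^TY\big)$ for $N\gg k$. Hence (H1)–(H3) also hold equivariantly and $R$-linearly.

## 3. Proof of Theorem A

### 3.1. Pieces of Bott–Samelson varieties

Let $\Omega^x=B_-xB/B$. Its closure is $\bigcup_{y\ge x}\Omega^y$. Let $\pi_s:G/B\to G/P_s$ be the $\mathbb P^1$-bundle attached to a simple reflection $s$. If $x<xs$, then $\Omega^x\cup\Omega^{xs}$ is the preimage of the cell $B_-xP_s/P_s$, and $\Omega^{xs}$ is a section over that cell.

Let $c:R\to H_T^*(G/B)$ be the ring map sending a character $\mu$ to $c_1^T(G\times^B\mathbb C_\mu)$. The class $c(r)$ restricts to $x(r)$ at the point $xB$. The classes in $c(R^s)$ are pulled back from $G/P_s$, and $c(\alpha_s)$ is nonzero on the fibres of $\pi_s$.

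For any word $\mathbf s=(s_1,\dots,s_m)$, let
$$Z_{\mathbf s}=\{(z_0,\dots,z_m)\in(G/B)^{m+1}: z_0=B,\ \ \pi_{s_i}(z_{i-1})=\pi_{s_i}(z_i)\text{ for all }i\}.$$
This is a tower of $\mathbb P^1$-bundles, so (H3) gives an isomorphism
$$B_{\mathbf s}:=R\otimes_{R^{s_1}}\cdots\otimes_{R^{s_m}}R\ \xrightarrow{\ \sim\ }\ H_T^*(Z_{\mathbf s}),\qquad r_0\otimes\cdots\otimes r_m\mapsto\prod_i z_i^*c(r_i).\tag{1}$$
The left action of $R$ is the usual action of $H_T^*(\mathrm{pt})$. The subvariety $D_i=\{z_{i-1}=z_i\}$ is the variety of the word with $s_i$ deleted. By (1), restriction to $D_i$ is the multiplication map $B_{s_i}\to R$ in the $i$th factor.

Call $A\subset W$ *convex* if $A=A_1\setminus A_0$ for lower Bruhat ideals $A_0\subset A_1$. For convex $A$ and $M=B_{\mathbf s}$, put
$$Z_{\mathbf s}^A=z_m^{-1}\Big(\bigcup_{x\in A}\Omega^x\Big),\qquad M^A=H^*_{T,c}(Z^A_{\mathbf s}).$$
The set $Z^A_{\mathbf s}$ is locally closed, and it is open if $A$ is a lower ideal. Each $M^A$ is a module over the ring (1), hence an $R$-bimodule, and $M^W=M$. We write $M^x$ for $M^{\{x\}}$.

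Cells in $G/B$ and $G/P_s$ contract equivariantly to their fixed points. Therefore
$$ur=x(r)u\quad\text{if }u\in M^x,\ r\in R,\quad\text{or if }u\in M^{\{x,xs\}},\ r\in R^s.\tag{2}$$
If $As=A$, then $Z^A_{\mathbf ss}\to Z^A_{\mathbf s}$ is a $\mathbb P^1$-bundle, and (H3) gives
$$(M\otimes_RB_s)^A=M^A\otimes_{R^s}R.\tag{3}$$
This identification is given by pullback and cup product. It therefore commutes with the maps induced by open and closed inclusions among such sets $A$.

**Lemma 1.** *Each $M^A$ is a free left $R$-module and vanishes in odd degrees. Its degree $2p$ part has Hodge type $(p,p)$.*

*Proof.* If an open subset and its complement have these properties, then so does their union, because the long exact sequence breaks into short exact sequences. So it suffices to treat singletons.

We induct on the length of the word. For the empty word, each piece is a point or is empty. For $x<xs$, forgetting the last flag makes $Z^{xs}_{\mathbf ss}$ isomorphic to $Z_{\mathbf s}^{\{x,xs\}}$, and makes $Z^x_{\mathbf ss}$ an $\mathbb A^1$-bundle over it. Apply (H3). ∎

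### 3.2. The pieces are determined by the bimodule

By Lemma 1, $M^A$ is a sub-bimodule of $M$ when $A$ is a lower ideal, and in general $M^{A_1\setminus A_0}=M^{A_1}/M^{A_0}$.

Fix $\mu\in\mathfrak h^*$ with trivial stabilizer in $W$. On any bimodule, define commuting operators $\theta_x(u)=u\mu-x(\mu)u$.

**Lemma 2.** *For a lower ideal $A$, the submodule $M^A$ is the kernel of $\prod_{x\in A}\theta_x$ on $M$. For the identity $e\in W$, we have $M^e=HH^0(M)$.*

*Proof.* The bimodule $M^A$ is filtered with quotients $M^y$ for $y\in A$. The bimodule $M/M^A$ is filtered with quotients $M^y$ for $y\notin A$. By (2), $\theta_x$ acts on the free module $M^y$ as multiplication by $y(\mu)-x(\mu)$. This is zero if $y=x$ and injective otherwise. So the product kills $M^A$ and is injective on $M/M^A$.

Finally, (2) gives $M^e\subset HH^0(M)\subset\ker\theta_e=M^e$. ∎

Every bimodule map between Bott–Samelson bimodules commutes with the $\theta_x$. It therefore induces a map on each subquotient $M^A=M^{A_1}/M^{A_0}$. This map does not depend on the pair $(A_1,A_0)$, because the smallest pair, in which $A_1$ is the ideal generated by $A$, is contained in every other.

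Thus $M\mapsto M^A$ is an additive functor on direct sums of shifted Bott–Samelson bimodules. For $x<xs$ we have a natural exact sequence
$$0\to M^x\to M^{\{x,xs\}}\to M^{xs}\to0.\tag{4}$$
The functor takes the $i$th multiplication map to restriction from $Z^A_{\mathbf s}$ to $Z^A_{\mathbf s}\cap D_i$, since restriction to a closed subvariety commutes with the long exact sequences.

### 3.3. Removing a negative crossing

**Lemma 3.** *Let $x<xs$, and let $K$ be a bounded complex of sums of shifted Bott–Samelson bimodules. There is a quasi-isomorphism of complexes of graded left $R$-modules*
$$(K\otimes_RF_s^{-1})^x\longrightarrow K^{xs}[-1].$$

*Proof.* Let $M$ be a term of $K$. Put $N=M^{\{x,xs\}}$, $\alpha=\alpha_s$ and $\gamma=x(\alpha)$. The lower ideals $A_1=\{y\le xs\}$ and $A_0=A_1\setminus\{x,xs\}$ are stable under right multiplication by $s$. Applying (3) to them gives, naturally in $M$,
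$$(M\otimes_RB_s)^{\{x,xs\}}=N\otimes_{R^s}R=(N\otimes1)\oplus(N\otimes\alpha).$$

Consider the sequence (4) for $M\otimes_RB_s$. The operator $\xi\mapsto\xi\alpha-\gamma\xi$ is zero on its first term and is multiplication by $-2\gamma$ on its last. So its kernel on the middle term is $(M\otimes_RB_s)^x$.

For $u\in N$ we have $u\alpha^2=\gamma^2u$ by (2). Hence the operator sends
$$u'\otimes1+u\otimes\alpha\ \longmapsto\ \gamma(\gamma u-u')\otimes1+(u'-\gamma u)\otimes\alpha .$$
This vanishes exactly when $u'=\gamma u$. We obtain a natural degree-preserving isomorphism
$$N\xrightarrow{\ \sim\ }(M\otimes_RB_s\{-1\})^x,\qquad u\mapsto\gamma u\otimes1+u\otimes\alpha .$$

The differential of $F_s^{-1}$ sends $u\in M^x$ to $u\alpha\otimes1+u\otimes\alpha$, and $u\alpha=\gamma u$ for such $u$. So it is identified with the inclusion $M^x\subset N$. By (4), we get an exact sequence of complexes
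$$0\to K^x\to(K\otimes_RB_s\{-1\})^x\to K^{xs}\to0 .$$
The total complex of the first map is $(K\otimes_RF_s^{-1})^x$, and the lemma follows. ∎

### 3.4. Conclusion

Let $\mathbf s=(s_1,\dots,s_m)$ be the reduced word for $w$, and let $K=F_{s_1}\otimes_R\cdots\otimes_RF_{s_m}$. Apply Lemma 2, and then Lemma 3 along the chain $e<t_1<t_1t_2<\dots<v$. This gives a quasi-isomorphism
$$HH^0(F_{v,w})=(K\otimes_RF_{t_l}^{-1}\otimes_R\cdots\otimes_RF_{t_1}^{-1})^e\longrightarrow K^v[-l].\tag{5}$$

Since $\mathbf s$ is reduced, $z_m$ maps $Z_{\mathbf s}\setminus\bigcup D_i$ isomorphically and equivariantly onto $BwB/B$. Hence $Z^v_{\mathbf s}\setminus\bigcup D_i\cong R^\circ_{v,w}$.

Apply (H2) equivariantly to the subvarieties $Z^v_{\mathbf s}\cap D_i$ of $Z^v_{\mathbf s}$. Write $\mathbf s\setminus I$ for the word with the letters in positions $I$ deleted. Then
$$E_1^{j,*}=\bigoplus_{|I|=j}(B_{\mathbf s\setminus I})^v=(K^{j-m})^v\ \Longrightarrow\ H^*_{T,c}(R^\circ_{v,w}).$$
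By §3.2, $d_1$ is the differential of $K^v$. (The sign conventions for a cube of maps all give isomorphic complexes.)

By Lemma 1, the odd rows vanish and row $2p$ has type $(p,p)$. Every later differential joins different rows, so it is zero. Thus the abutment is of Tate type, and
$$H_{T,c}^{j+2p,(p,p)}(R^\circ_{v,w})\cong E_2^{j,2p}=H^{j-m,(p)}(K^v)\cong H^{j-m+l,(p)}(HH^0(F_{v,w})).$$
The spectral sequence and (5) are $R$-linear, and the Deligne splitting is compatible with products. So these maps together form an isomorphism of $R$-modules. Setting $j=k+m-l$ proves Theorem A. ∎

**Remark (ordinary cohomology).** The induction in Lemma 1 also gives $H_c^*(Z^A_{\mathbf s})=\mathbb C\otimes_RM^A$. The map (5) is a quasi-isomorphism of bounded complexes of free modules, so it remains one after applying $\mathbb C\otimes_R-$. The same argument then gives
$$H_c^{\ell(w)-\ell(v)+2p+k,(p,p)}(R^\circ_{v,w})\cong H^{k,(p)}(\mathbb C\otimes_RHH^0(F_{v,w})).$$
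Theorem 1.16 of [GL] is this statement reindexed by Poincaré duality and by their separate symmetry theorem [GL, Theorem 1.18]. We neither use nor reprove that symmetry.

## 4. A direct proof of Theorem B

Theorem B follows from Theorem A and [Me], as in [GL]. The proof below needs neither. Its notation is independent of §3.

### 4.1. Band matrices

For a finite set $S\subset\mathbb Z$, give $\mathbb C^S$ its standard basis $(\varepsilon_s)$ and standard bilinear form $\langle\,,\rangle$. Write $f(s)$ for the coordinates of a vector $f$. Let $X(S)$ be the variety of families of vectors
$$f_i\in\mathbb C^S\quad(i,\,i+a\in S),\qquad g_j\in\mathbb C^S\quad(j,\,j+b\in S)$$
such that:

- $f_i$ is supported in $[i,i+a]$, and $f_i(i)=f_i(i+a)=1$;
- $g_j$ is supported in $[j,j+b]$, and $g_j(j)=g_j(j+b)=1$;
- $\langle f_i,g_j\rangle=0$ for all $i,j$.

Translating $S$ does not change $X(S)$, and $X(\emptyset)$ is a point. Regard $S$ as a graph with an edge $\{i,i+a\}$ for each $f_i$ and an edge $\{j,j+b\}$ for each $g_j$. The graph on $[0,n-1]$ is the $n$-cycle of the permutation $i\mapsto i+a\bmod n$.

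A *state* is a subset $S\subset[0,n-1]$ that is closed under subtracting $a$ or $b$ whenever the result is nonnegative. For a state, put
$$I=\{i\in S: i<b,\ i+a\notin S\},\qquad J=\{j\in S:j<a,\ j+b\notin S\}.$$
The $n$-cycle leaves $S$ exactly at $I$ and enters it exactly at $J$. So $|I|=|J|$; call this number $\nu(S)$. It is positive unless $S$ is empty or is all of $[0,n-1]$.

Let $S$ be a state and $S'=S\setminus\{0\}$. At a point of $X(S')$, let $K,L\subset\mathbb C^{S'}$ be the spans of the $f_i$ and of the $g_j$, respectively. Put
$$E=L^\perp\cap\mathbb C^{S\cap[1,a]},\qquad E'=K^\perp\cap\mathbb C^{S\cap[1,b]}.$$

**Lemma 4.**

1. *The spaces $E$ and $E'$ form trivial vector bundles on $X(S')$. Free coordinates on them are indexed by $(J\setminus\{0\})\cup(S\cap\{a\})$ and $(I\setminus\{0\})\cup(S\cap\{b\})$, respectively. If $a,b\in S$, both have rank $\nu(S)+1$.*
2. *We have $L^\perp=E\oplus K$ and $K^\perp=E'\oplus L$, and the pairing $E\times E'\to\mathbb C$ is perfect.*

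*Proof.* Each $g_j$ has $1\le j<a$, and the equation $\langle f,g_j\rangle=0$ expresses $f(j)$ in terms of later coordinates. The remaining coordinates are the listed ones. The case of $E'$ is symmetric. If $a,b\in S$, then $0\notin I\cup J$. This proves (1).

Since $S$ is a state, the last indices $i+a$ of the $f_i$ are exactly the elements of $S$ greater than $a$. Hence $\mathbb C^{S'}=\mathbb C^{S\cap[1,a]}\oplus K$. As $K\subset L^\perp$, we get $L^\perp=E\oplus K$, and symmetrically $K^\perp=E'\oplus L$. Finally, $L^\perp/K$ and $K^\perp/L$ are dual. ∎

**Lemma 5.** $\Pi^\circ_{a,n}\cong(\mathbb C^*)^{n-1}\times X([1,n-1])$.

*Proof.* Index the coordinates by $[0,n-1]$. A subspace $V$ lies in $\Pi^\circ_{a,n}$ if and only if it projects isomorphically onto every cyclic interval of $a$ coordinates. For each interval, this is equivalent to $V^\perp$ projecting isomorphically onto the complementary coordinates.

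For such $V$ there are unique vectors $g_j\in V$ $(0\le j<a)$ and $f_i\in V^\perp$ $(0\le i<b)$ that are supported in $[j,j+b]$ and $[i,i+a]$ and have last entry $1$. Their first entries are nonzero.

Conversely, orthogonal families of this form span a subspace $V$ and its orthogonal $V^\perp$. The relations $f_i$ determine a vector of $V$ from any $a$ consecutive coordinates. The relations $g_j$ determine a vector of $V^\perp$ from any $b$ consecutive coordinates. Every cyclic interval is an interval or the complement of one, so $V\in\Pi^\circ_{a,n}$.

The torus $(\mathbb C^*)^n/\mathbb C^*$ acts on these families by
$$f_i(s)\mapsto f_i(s)\,\tau_s/\tau_{i+a},\qquad g_j(s)\mapsto g_j(s)\,\tau_{j+b}/\tau_s.\tag{6}$$
The edges other than that of $g_0$ form a spanning tree. So a unique torus element makes all first entries except that of $g_0$ equal to $1$. This splits off the factor $(\mathbb C^*)^{n-1}$.

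What remains is a point of $X([1,n-1])$ together with $f_0=\varepsilon_0+f$ and $g_0=c\,\varepsilon_0+g$, where
$$f\in E,\quad g\in E',\quad f(a)=g(b)=1,\quad c=-\langle f,g\rangle\ne0.$$
Apply Lemma 4 to $S=[0,n-1]$, for which $\nu=0$. It shows that $f$ and $g$ exist and are unique, and that $c\ne0$ holds automatically. ∎

### 4.2. Deleting a column

Call a variety *good* if it is smooth and its cohomology is of Tate type and vanishes in odd degrees. Put
$$h(X)=\sum_{k,p}q^{p-k/2}\,t^{-k/2}\dim H^{k,(p,p)}(X).$$

**Lemma 6.** *Let $S\neq[0,n-1]$ be a state. Put $S'=S\setminus\{0\}$ and $S''=S'\cup\{n\}$.*

1. *If $a\notin S$ or $b\notin S$, then $X(S)$ is the product of $X(S')$ with an affine space.*
2. *If $a,b\in S$ and both $X(S')$ and $X(S'')$ are good, then $X(S)$ is good and*
$$h(X(S))=h(X(S'))+q\,t^{-\nu(S)}\,h(X(S'')).$$

*Proof.* A point of $X(S)$ consists of a point of $X(S')$, a vector $f_0=\varepsilon_0+f$ if $a\in S$, and a vector $g_0=\varepsilon_0+g$ if $b\in S$. Here $f\in E$ with $f(a)=1$, and $g\in E'$ with $g(b)=1$. The only further condition is $\langle f,g\rangle=-1$, imposed when both vectors are present. So (1) follows from Lemma 4.

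For (2), write $X=X(S)$, $Y=X(S')$, $X''=X(S'')$ and $\nu=\nu(S)\ge1$.

*Step 1: $X''$ is a fibre of a function on $Y$.* At each point of $Y$ there is a unique $\tilde f\in L^\perp$ supported in $[b,n-1]$ with $\tilde f(b)=1$. Indeed, the last indices of the $g_j$ are exactly the elements of $S$ greater than $b$, so the other coordinates are determined successively. Likewise there is a unique $\tilde g\in K^\perp$ supported in $[a,n-1]$ with $\tilde g(a)=1$. Put $\lambda=\langle\tilde f,\tilde g\rangle$, a regular function on $Y$.

The two additional vectors in a point of $X''$ must be $f_b=\tilde f+\varepsilon_n$ and $g_a=\tilde g+\varepsilon_n$. Hence $X''=\{\lambda=-1\}\subset Y$.

The graph $S$ is a forest, so the two neighbours $a,b$ of $0$ lie in different components of $S'$. In (6), take $\tau_s=\tau$ on the component of $a$ and $\tau_s=1$ elsewhere. This defines an action of $\mathbb C^*$ on $Y$. It multiplies $\tilde f(s)$ by $\tau_s/\tau_b$ and $\tilde g(s)$ by $\tau_a/\tau_s$, so it multiplies $\lambda$ by $\tau$. Therefore
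$$Y^*:=\{\lambda\ne0\}\cong X''\times\mathbb C^*,\quad\text{with }\lambda\text{ the second projection.}\tag{7}$$

*Step 2: forget $f$.* Let $f^*\in E$ and $g^*\in E'$ be the components of $\tilde f$ and $\tilde g$ given by Lemma 4(2). Comparing supports, for $f\in E$ and $g\in E'$ we have
$$\langle f,g^*\rangle=f(a),\qquad\langle f^*,g\rangle=g(b),\qquad\langle f^*,g^*\rangle=\lambda .$$
In particular, $g^*\neq0$ and $g^*(b)=\lambda$.

Let $Y_1=\{(y,g):y\in Y,\ g\in E',\ g(b)=1\}\cong Y\times\mathbb C^\nu$, and let $\phi:X\to Y_1$ forget $f$. Its fibre is
$$\{f\in E:\ \langle f,g^*\rangle=1,\ \langle f,g\rangle=-1\}.$$
Let $Z\subset Y_1$ be the closed locus where $g$ and $g^*$ are proportional. Then $Z=\{\lambda\ne0,\ g=g^*/\lambda\}\cong Y^*$, which is smooth of codimension $\nu$.

Off $Z$ the two equations are independent, so $\phi$ is an $\mathbb A^{\nu-1}$-bundle there. Over $Z$ they are solvable exactly when $\lambda=-1$, and $\phi^{-1}(Z)\cong X''\times\mathbb C^\nu$.

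Over $Y^*$, write $f=f^*/\lambda+u$ and $g=g^*/\lambda+u'$ with $u(a)=u'(b)=0$. Then $Z$ is $\{u'=0\}$, and $X$ is the hypersurface
$$1/\lambda+\langle u,u'\rangle=-1 .$$
By (7), $d\lambda\neq0$ on $Y^*$. So along $u'=0$ this hypersurface is smooth and transverse to $\{u'=0\}$. Thus $X$ is smooth everywhere, and $\phi$ is transverse to $Z$.

*Step 3: compare Gysin sequences.* The map $\phi^*$ takes the Gysin sequence of $(Y_1,Z)$ to that of $(X,\phi^{-1}Z)$, and it is an isomorphism on the open parts. The usual diagram chase gives an exact sequence
$$\cdots\to H^{k-2\nu}(Z)(-\nu)\to H^k(Y)\oplus H^{k-2\nu}(X'')(-\nu)\to H^k(X)\to H^{k+1-2\nu}(Z)(-\nu)\to\cdots .$$
By (7), the restriction $H^i(Z)\to H^i(X'')$ is surjective with kernel $H^{i-1}(X'')(-1)$. Cancelling the common terms leaves the exact sequence
$$\cdots\to H^k(Y)\to H^k(X)\to H^{k-2\nu}(X'')(-\nu-1)\to H^{k+1}(Y)\to\cdots .$$
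The connecting maps vanish by parity, so $X$ is good. Raising $k$ by $2\nu$ and $p$ by $\nu+1$ multiplies $h$ by $qt^{-\nu}$, which gives the formula. ∎

### 4.3. Solving the recursion

Let $\mathcal D$ be the collection of sets $D\subset\mathbb Z$ that contain all negative integers, omit $0$, and are closed under subtracting $a$ and $b$. Each such set is disjoint from $a\mathbb Z_{\ge0}+b\mathbb Z_{\ge0}$, so $\mathcal D$ is finite.

For $m\ge1$, let $S_m$ be $D\cap[m-n,m-1]$, translated into $[0,n-1]$. This is a state. It is never all of $[0,n-1]$, because $[m-n,m-1]$ contains a nonnegative multiple of $n$. We have $S_1=[0,n-2]$, and $S_m=\emptyset$ for large $m$.

Build $D$ by deciding successively whether it contains $m=1,2,\dots$. We may always omit $m$, and then $S_{m+1}$ is a translate of $S_m'$. We may include $m$ exactly when $a,b\in S_m$, and then $S_{m+1}$ is a translate of $S_m''$. These are the branches of Lemma 6. By descending induction on $m$, every $X(S_m)$ is good, and
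$$h(X([1,n-1]))=\sum_{D\in\mathcal D}q^{|D\cap\mathbb Z_{>0}|}\,t^{-\kappa(D)},\qquad\kappa(D)=\sum_{m\in D,\ m>0}\nu(S_m).\tag{8}$$

Give the lattice point $(i,j)$ the *level* $bj-ai$, and label each unit square by the level of its southeast corner. Extend a Dyck path periodically, and let $D$ be the set of labels of the squares below it. Moving a square right or down lowers its label by $a$ or $b$, and two squares have the same label exactly when they differ by a multiple of $(b,a)$. So this is a bijection from Dyck paths to $\mathcal D$, and $\mathrm{area}=|D\cap\mathbb Z_{>0}|$.

It remains to prove
$$2\kappa(D)=ab-(n-1)-2\,\mathrm{dinv}.\tag{9}$$

The north steps cover the level intervals $[y,y+b]$ with $y\notin D$ and $y-a\in D$. The east steps cover the intervals $[x,x+a]$ with $x\notin D$ and $x-b\in D$. Say that a north step and an east step *overlap* if their intervals meet. Then dinv counts the overlapping pairs in which the east step comes first. We count all overlapping pairs in two ways.

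*First count.* The formula $\nu=|I|$ says that $\nu(S_m)$ is the number of north steps with $y<m\le y+b$. Fix a north step. Each residue class modulo $b$ contains exactly one such $m$. It also contains exactly one $x$, namely its least element outside $D$. We have $m\in D$ if and only if $m<x$, that is, if and only if $x>y+b$.

Thus $\kappa(D)$ is the number of pairs with $x>y+b$. Symmetrically, using $\nu=|J|$, it is the number of pairs with $y>x+a$. So there are $ab-2\kappa(D)$ overlapping pairs.

*Second count.* Let $r_0,\dots,r_n$ be the levels of the vertices of the path. Then $r_0=r_n=0$, and $r_1,\dots,r_{n-1}$ are positive and distinct, since $r_i\equiv ib\pmod n$. Fix $d$ with $1\le d\le n-1$. The sequence
$$r_{i+d}-r_i\qquad(0\le i\le n-d)$$
has no zero term, starts positive and ends negative. Passing from $i$ to $i+1$ compares steps $i+1$ and $i+d+1$ of the path.

- If these steps are parallel, the term does not change.
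- If they are north and then east, it falls from $x+a-y$ to $x-y-b$. It changes sign exactly when the steps overlap.
- If they are east and then north, it rises from $y-x-a$ to $y+b-x$. Again it changes sign exactly when the steps overlap.

So, for each $d$, the overlapping pairs with the north step first outnumber those with the east step first by one. Summing over $d$ gives $2\,\mathrm{dinv}+n-1$ overlapping pairs. This proves (9).

Finally, $h(\mathbb C^*)=1+q^{1/2}t^{-1/2}$. By Lemma 5 and the Künneth formula, $H^*(\Pi^\circ_{a,n})$ is of Tate type, and (8) and (9) give
$$t^{ab/2}\,h(\Pi^\circ_{a,n})=(q^{1/2}+t^{1/2})^{n-1}\sum_{D\in\mathcal D}q^{\mathrm{area}}\,t^{(ab-n+1)/2-\kappa(D)}=(q^{1/2}+t^{1/2})^{n-1}C_{a,b}(q,t).$$
This is Theorem B. ∎

## References

[CGGS] R. Casals, E. Gorsky, M. Gorsky, J. Simental, *Positroid links and braid varieties*, arXiv:2105.13948.

[De] P. Deligne, *Théorie de Hodge II, III*, Publ. Math. IHÉS 40 (1971) and 44 (1974).

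[Deo] V. Deodhar, *On some geometric aspects of Bruhat orderings I*, Invent. Math. 79 (1985).

[GKS] E. Gorsky, O. Kivinen, J. Simental, *Algebra and geometry of link homology*, arXiv:2108.10356.

[GL] P. Galashin, T. Lam, *Positroids, knots, and $q,t$-Catalan numbers*, Duke Math. J. 173 (2024); arXiv:2012.09745.

[GM] E. Gorsky, M. Mazin, *Compactified Jacobians and $q,t$-Catalan numbers I*, J. Combin. Theory Ser. A 120 (2013).

[GMV] E. Gorsky, M. Mazin, M. Vazirani, *Recursions for rational $q,t$-Catalan numbers*, J. Combin. Theory Ser. A 173 (2020).

[HM] M. Hogancamp, A. Mellit, *Torus link homology*, arXiv:1909.00418.

[LW] N. Libedinsky, G. Williamson, *Standard objects in 2-braid groups*, arXiv:1205.4206.

[Me] A. Mellit, *Homology of torus knots*, Geom. Topol. 26 (2022).

[MOST] S. Morier-Genoud, V. Ovsienko, R. Schwartz, S. Tabachnikov, *Linear difference equations, frieze patterns, and the combinatorial Gale transform*, Forum Math. Sigma 2 (2014).

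[PS] C. Peters, J. Steenbrink, *Mixed Hodge Structures*, Springer, 2008.

[So] W. Soergel, *Kazhdan–Lusztig-Polynome und unzerlegbare Bimoduln über Polynomringen*, J. Inst. Math. Jussieu 6 (2007).

[Tr] M.-T. Trinh, *From the Hecke category to the unipotent locus*, arXiv:2106.07444.

[YW] C. Yost-Wolff, *Point count of the top-dimensional open positroid variety*, arXiv:2602.15316.
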